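\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\d{\mathrm{d}}
\def\P{\mathcal{P}}
\def\Var{\operatorname{Var}}

\title{Sharp universal regularity of renewal densities and scale functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularity of renewal densities and scale functions is usually deduced from regularity of the L\'evy measure. We ask how much is present when nothing is assumed. Among all subordinators with unit drift, the largest possible sum of $n$ increments of the renewal density is shown to be $(2/\sqrt\pi+o(1))\sqrt n$. An integral test identifies exactly the generalised variations that are finite for every such density. It also follows that no transition probability of a continuous time Markov chain makes more than a universal multiple of $\varepsilon^{-2}$ oscillations of size $\varepsilon$.

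The method gives a corresponding form of the Erd\H os--Feller--Pollard theorem, and a criterion for absolute continuity of the renewal measure when there is no drift. Finally, the scale function of every spectrally negative L\'evy process with non-negative mean satisfies $W'(y)\le eW'(x)$ for $x\le y$, and $e$ is the best constant.
\end{abstract}

\section{Subordinators, renewal densities and scale functions}

Let $S=\{S_t:t\ge0\}$ be a subordinator with drift $\delta\ge0$ and L\'evy measure $\mu$. Killing is recorded as an atom of $\mu$ at $\infty$, so the Laplace exponent is
\[
\phi(\theta)=\delta\theta+\int_{(0,\infty]}(1-e^{-\theta y})\mu(\d y).
\]
The renewal measure $U(\d x)=\int_0^\infty P(S_t\in\d x)\d t$ on $[0,\infty)$ has Laplace transform $1/\phi$. Put $\overline\mu(y)=\mu(y,\infty]$ and
\[
m(w)=\delta+\int_{(0,w]}y\,\mu(\d y),\qquad I(w)=\delta+\int_0^w\overline\mu(y)\d y=m(w)+w\overline\mu(w).
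\]
Both functions are non-decreasing and $I$ is concave. Comparing Laplace transforms gives the renewal equation
\begin{equation}\label{ren}
(\nu*U)(\d x)=\d x,\qquad\text{where }\nu(\d y)=\delta\,\delta_0(\d y)+\overline\mu(y)\d y .
\end{equation}
Evaluating it on $[0,2w]$, and using the Markov property, we get for all real $x$
\begin{equation}\label{mass}
U[x,x+w]\le U[0,w]\le 2w/I(w).
\end{equation}

When $\delta=1$, Kesten (1969) showed that $U$ has a density $u$ which is continuous on $[0,\infty)$, and that $u(x)$ is the probability that $S$ hits $x$. Write $\P$ for the class of these densities. They are the standard $p$-functions of Kingman (1972), where it is proved that $u(\infty)=1/I(\infty)$ and that $\P$ contains the diagonal entries of every standard Markov transition function on a countable set. By passing to ladder heights one sees that $\P$ also contains the probability that a L\'evy process creeps over $x$, unless this vanishes identically.

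Next let $X$ be a spectrally negative L\'evy process with Laplace exponent $\psi$, Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$, and suppose that $\psi'(0+)\ge0$. Its scale function $W$ has Laplace transform $1/\psi$. Thus $W(x)=U[0,x]$ for the subordinator with $\phi(\theta)=\psi(\theta)/\theta$, for which
\[
\delta=\sigma^2/2,\qquad\overline\mu(x)=\psi'(0+)+\int_x^\infty\Pi(-\infty,-y)\d y .
\]
Conversely, every subordinator with convex $\overline\mu$ arises in this way (Hubalek and Kyprianou (2010)). We write $W'$ for the right derivative. The ratio $W'(x)/W(x)$ is the rate of excursions from the supremum of height greater than $x$ (Bertoin (1996), Chapter VII), so it is non-increasing.

Our objective is to find the regularity that all these functions share.

\section{Motivation and main results}

Chan, Kyprianou and Savov (2009) derived differentiability of $u$ and $W$ from that of the L\'evy tail, by expanding (\ref{ren}) in a convolution series. For later work in this direction see D\"oring and Savov (2011), Kuznetsov et al.\ (2012) and Behme et al.\ (2023). Such results depend on $\mu$, and so do the classical bounds on variation. Kingman (1972) shows that $u$ has finite variation on $[0,\infty)$ if $I(\infty)<\infty$, and the theorem of Shea and Wainger (1975) gives the same if $\overline\mu$ is convex.

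Bounds valid throughout $\P$ have been sought since Davidson (1968) and Blackwell and Freedman (1968) asked how far $u$ can rise after it has fallen. For this \emph{Markov oscillation problem} see Griffeath (1973), Joshi (1975) and the survey of Kingman (2006). It concerns a single oscillation. We are not aware of any uniform bound on the number of oscillations. Note that there is no uniform modulus of continuity and no uniform rate of convergence, since $\P$ is invariant under dilation.

Define
\[
K_n=\sup\sum_{i=1}^n|u(t_i)-u(s_i)|,
\]
where the supremum is over all $u\in\P$ and all $0\le s_1<t_1\le s_2<\dots\le s_n<t_n$. We call such intervals non-overlapping. Trivially $K_n\le n$. Our main result gives the true growth. Throughout, $C$ denotes an absolute constant whose value may change.

\begin{theorem}\label{I}
We have $K_n\le C\sqrt n$ for all $n$, and
\[
\lim_{n\to\infty}\frac{K_n}{\sqrt n}=\frac2{\sqrt\pi}.
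\]
The limit is approached by Poisson processes with unit drift and long jumps.
\end{theorem}

In particular, $u$ changes by $\varepsilon$ or more on at most $C\varepsilon^{-2}$ non-overlapping intervals. The exponent is also sharp for individual densities. Let $\Theta:[0,1]\to[0,\infty)$ be non-decreasing with $\Theta(0)=0$. The $\Theta$-variation of $u$ is the supremum of $\sum_i\Theta(|u(t_i)-u(s_i)|)$ over finite families of non-overlapping intervals in $[0,\infty)$.

\begin{theorem}\label{II}
Every $u\in\P$ has finite $\Theta$-variation if and only if
\[
\int_0^1\Theta(\varepsilon)\varepsilon^{-3}\d\varepsilon<\infty .
\]
In that case the $\Theta$-variation is bounded uniformly on $\P$. In particular, all renewal densities have finite $r$-variation precisely when $r>2$.
\end{theorem}

The ordinary variation is controlled by the truncated mean alone.

\begin{theorem}\label{III}
For all $u\in\P$ and $0<T<\infty$,
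\[
\Var_{[0,T]}u\le C\,I(T)\le 2C\Big(\frac1T\int_0^Tu(x)\d x\Big)^{-1}.
\]
The linear dependence on $I$ cannot be improved.
\end{theorem}

There is also a discrete version, which makes the theorem of Erd\H os, Feller and Pollard (1949) quantitative without any moment condition.

\begin{theorem}\label{IV}
Let $(u_k)$ be the renewal sequence of a possibly defective law $(f_k)$ on $\{1,2,\dots\}$ with $f_1>0$. For any $n$ non-overlapping intervals with integer endpoints,
$\sum_{i=1}^n|u_{t_i}-u_{s_i}|\le C\sqrt n/f_1$.
\end{theorem}

\begin{corollary}\label{Markov}
For every standard Markov transition function on a countable set, all states $j,k$, and any $n$ non-overlapping intervals,
\[
\sum_{i=1}^n|P_{jk}(t_i)-P_{jk}(s_i)|\le1+K_n=\Big(\frac2{\sqrt\pi}+o(1)\Big)\sqrt n .
\]
The constant $2/\sqrt\pi$ is optimal already among finite chains. In discrete time the sum is at most $1+C\sqrt n/P_{kk}(1)$.
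\end{corollary}

For scale functions convexity of $\overline\mu$ gives more. The next result makes no distinction between bounded and unbounded variation, and needs no Gaussian component.

\begin{theorem}\label{V}
If $\psi'(0+)\ge0$, then $W'(y)\le e\,W'(x)$ for all $0<x\le y$. The constant $e$ is best possible.
\end{theorem}

\begin{corollary}\label{ladder}
Consider a real L\'evy process which is neither compound Poisson nor non-increasing, and whose L\'evy measure has a non-increasing density on $(0,\infty)$. The renewal function $V$ of its ascending ladder heights satisfies $V'(y)\le eV'(x)$ for all $0<x\le y$.
\end{corollary}

\begin{remark}\rm
An exponential change of measure extends Theorem \ref{V} to all $q\ge0$ and all values of $\psi'(0+)$, with $W$ replaced by $e^{-\Phi(q)x}W^{(q)}(x)$. Here $\Phi$ is the right inverse of $\psi$. Bogdan et al.\ (2015) assume an inequality like that of Corollary \ref{ladder}, restricted to $y\le5x$, in their study of unimodal processes. That restricted form already follows from log-concavity of $V$. The content of Theorem \ref{V} is that the ratio $y/x$ is arbitrary.
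\end{remark}

\begin{remark}\rm
The exponent $2$ is familiar from the variational inequalities of L\'epingle (1976) for martingales and Bourgain (1989) for ergodic averages. Splitting a function into a part of bounded variation and a uniformly small part is the real interpolation approach of Pisier and Xu (1988). The versions for semigroups in Le Merdy and Xu (2012) require analyticity, which is not available here. We use instead the $k^{-1/2}$ smoothing of a sum of $k$ exponential variables, a standard device in proofs of the zero--two law, together with a Littlewood--Paley decomposition.
\end{remark}

We do not determine $K_n$ for fixed $n$, and we do not claim that the power of $f_1$ in Theorem \ref{IV} is optimal.

The paper continues as follows. Section 3 states estimates for arbitrary renewal measures and draws a consequence for subordinators without drift. Section 4 proves these estimates. After some reductions in Section 5, we prove Theorem \ref{I} in Section 6 and the remaining results in Sections 7 and 8.

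\section{Renewal measures}

Write $\|\cdot\|$ for the total variation norm of a measure, or the $L^1$ norm of a function, on $\mathbb R$. Put $\widehat f(\xi)=\int e^{-i\xi x}f(x)\d x$ and $f_w(x)=w^{-1}f(x/w)$. Mass at $\infty$ is discarded in convolutions and transforms.

Fix a real even Schwartz function $\eta$ with $\widehat\eta=1$ on $[-1,1]$ and $\widehat\eta=0$ outside $[-2,2]$. Let $\beta_w=\eta_{w/2}-\eta_w$. Its transform is supported in $1/w\le|\xi|\le4/w$.

\begin{theorem}\label{bands}
There is an absolute constant $c\in(0,1]$ with the following property. Suppose that $\mu\{\infty\}>0$ and $m(cw)>0$. Then, for $v=2^Nw$ with $N\ge1$,
\begin{align}
\|\beta_w*U\|&\le C\,wI(cw)/m(cw)^2,\label{b1}\\
\|(\eta_w-\eta_v)'*U\|&\le C\,I(v)/m(cw)^2.\label{b2}
\end{align}
Moreover, for every $v>0$,
\begin{equation}\label{b3}
\sup|\eta_v*U|+v\sup|\eta_v'*U|\le C/I(v).
\end{equation}
\end{theorem}

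The first bound extends the absolute continuity part of Kesten's theorem to many subordinators without drift.

\begin{corollary}\label{ac}
If $\int_0^1I(w)m(w)^{-2}\d w<\infty$, then $U$ is absolutely continuous.
\end{corollary}

\begin{proof}
Adding killing does not alter the null sets of $U$. By concavity it multiplies $I$ by a bounded factor near $0$. We may therefore assume $\mu\{\infty\}>0$. By (\ref{b1}),
\[
\int_1^2\sum_{j\ge0}\|\beta_{2^{-j}v}*U\|\frac{\d v}v\le C\int_0^2\frac{I(cw)}{m(cw)^2}\d w<\infty .
\]
So for some $v$ the series $\eta_v*U+\sum_j\beta_{2^{-j}v}*U$ converges in $L^1$. As a distribution its sum is $U$.
\end{proof}

For example, take $\delta=0$ and $\mu=\sum_ja_j^{-9/10}\delta_{a_j}$ with $a_j=2^{-2^j}$. The integral over $[a_{j+1},a_j)$ is $O(a_j^{7/10})$, so $U$ is absolutely continuous. Yet no $S_t$ has a density, because $\operatorname{Re}\phi(2\pi i/a_j)\to0$; this is the construction of Orey (1968).

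\section{Renewal measure proofs}

Suppose that $\mu\{\infty\}>0$ and write $\mu=\mu^0+\lambda F$, where $F$ is a probability measure on $(0,\infty]$ which carries all the killing. Let $S^0$ be the subordinator with drift $\delta$ and L\'evy measure $\mu^0$, and let $\phi^0$ be its exponent. Let $\kappa$ be the law of $S^0$ at an independent exponential time of rate $\lambda$. Then $\widehat\kappa(\xi)=\lambda/(\lambda+\phi^0(i\xi))$, and expanding $1/\phi$ gives
\begin{equation}\label{series}
U=\lambda^{-1}\sum_{k\ge0}\kappa^{*(k+1)}*F^{*k}.
\end{equation}
We need two auxiliary lemmas.

\begin{lemma}\label{A}
Let $f\in L^1$, and let $J$ be a finite measure with $\widehat J(\xi)\phi^0(i\xi)=1$ on the support of $\widehat f$. Then
\begin{equation}\label{decay}
\|f*\kappa^{*k}\|\le\|f\|\min\big(1,2\lambda\|J\|/\sqrt l\big)^3\qquad\text{for }k\ge3l\ge3,
\end{equation}
and
\begin{equation}\label{Abound}
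\|f*U\|\le\|f\|\big(4\|J\|+36\lambda\|J\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\kappa^{*l}$ is the law of $S^0$ at an independent gamma time of shape $l$. For $l\ge1$, the $L^1$ distance between the gamma densities of shapes $l$ and $l+1$ is $E|1-\Gamma/l|\le l^{-1/2}$, where $\Gamma$ has shape $l$ and rate $1$. Hence
\[
\|(\delta_0-\kappa)*\kappa^{*(l-1)}\|\le2/\sqrt l\qquad(l\ge1).
\]
Since $\widehat\kappa\,\phi^0=\lambda(1-\widehat\kappa)$, we have $f*\kappa=\lambda J*(\delta_0-\kappa)*f$. With $x=\lambda\|J\|$ this gives $\|f*\kappa^{*l}\|\le2x\|f\|/\sqrt l$. Convolution does not enlarge the support of $\widehat f$, so we may apply this three times to get (\ref{decay}). Finally, by (\ref{series}),
\[
\lambda\|f*U\|\le\sum_{k\ge1}\|f*\kappa^{*k}\|\le\|f\|\Big(4x+3\int_0^\infty\min(1,2x/\sqrt l)^3\d l\Big)=\|f\|(4x+36x^2).\qedhere
\]
\end{proof}

The second lemma says that short jumps act as additional drift. Given a compact symmetric set $\mathcal K\subset\mathbb R\setminus\{0\}$, fix real Schwartz functions $\chi,\zeta$ with $\widehat\chi=1$ and $\widehat\zeta(\xi)=1/(i\xi)$ on $\mathcal K$.

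\begin{lemma}\label{B}
Let $\mu^0$ be the restriction of $\mu$ to $(0,a]$. Suppose that $D=m(a)>0$ and $a\|\chi'\|\le w$. There is a measure $B$ with
\[
\|B\|\le2,\qquad\|B-\delta_0\|\le\frac{\|\chi'\|}{wD}\int_{(0,a]}y^2\mu(\d y),
\]
such that $i\xi/\phi^0(i\xi)=\widehat B(\xi)/D$ whenever $w\xi\in\mathcal K$. Consequently $J=(w/D)\zeta_w*B$ satisfies $\widehat J(\xi)\phi^0(i\xi)=1$ there, and $\|J\|\le2\|\zeta\|w/D$.
\end{lemma}

\begin{proof}
Put $h(y)=\mu(y,a]$ on $(0,a)$, and $h=0$ elsewhere. Then $\phi^0(i\xi)=i\xi(\delta+\widehat h(\xi))$ and $\delta+\int h=D$. Let
\[
b=D^{-1}\int_0^a\big(\chi_w(\cdot-y)-\chi_w\big)h(y)\d y .
\]
For $w\xi\in\mathcal K$ we have $\phi^0(i\xi)=i\xi D(1+\widehat b(\xi))$. Also
\[
\|b\|\le\frac{\|\chi'\|}{wD}\int_0^ayh(y)\d y=\frac{\|\chi'\|}{2wD}\int_{(0,a]}y^2\mu(\d y)\le\frac{a\|\chi'\|}{2w}\le\frac12 .
\]
Take $B=\sum_{k\ge0}(-b)^{*k}$.
\end{proof}

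\begin{proof}[Proof of Theorem \ref{bands}]
For (\ref{b3}), cut the line into intervals of length $v$, and use (\ref{mass}) and the rapid decay of $\eta$ and $\eta'$.

Now take $\mathcal K=\{1\le|\xi|\le4\}$, $c=\min(1,1/\|\chi'\|)$ and $a=cw$. Put $D=m(cw)$, $\lambda=\overline\mu(cw)$ and $x=\lambda w/D$. Lemmas \ref{A} and \ref{B}, applied to $\beta_w$ and to $\beta_w'$, give
\begin{equation}\label{crude}
\|\beta_w*U\|\le Cw(1+x)/D,\qquad\|\beta_w'*U\|\le C(1+x)/D .
\end{equation}
The first of these proves (\ref{b1}). The second cannot be summed over scales, so we remove its main term. We claim that
\begin{equation}\label{fine}
\Big\|\beta_w'*U-\frac{\beta_w}{m(cw)}\Big\|\le\frac C{m(cw)^2}\int_{(0,\infty]}\Big(w\wedge\frac{y^2}w\Big)\mu(\d y).
\end{equation}
The integral is at least $c^2\lambda w$. If $x\ge1$, both terms on the left have norm at most $Cx/D=C\lambda w/D^2$, and the claim follows. If $x<1$, the identity $\phi^0/\phi=1-\lambda(1-\widehat F)/\phi$ yields
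\[
\beta_w'*U-\beta_w/D=D^{-1}\big[(B-\delta_0)*\beta_w-\lambda B*(\delta_0-F)*\beta_w*U\big].
\]
By (\ref{crude}) its norm is at most $CD^{-1}(\|B-\delta_0\|+x)$, and Lemma \ref{B} gives (\ref{fine}).

Apply (\ref{fine}) at the scales $w_j=2^jw$, $1\le j\le N$. We have $\sum_j\beta_{w_j}=\eta_w-\eta_v$, and
\[
\sum_{j=1}^N\Big(w_j\wedge\frac{y^2}{w_j}\Big)\le4(y\wedge v).
\]
So the errors add up to at most $CI(v)/m(cw)^2$. For the main terms put $\alpha_j=1/m(cw_j)$, which is non-increasing, and $\alpha_{N+1}=0$. Then
\[
\sum_{j=1}^N\alpha_j\beta_{w_j}=\sum_{j=1}^N(\alpha_j-\alpha_{j+1})(\eta_w-\eta_{w_j})
\]
has norm at most $2\|\eta\|/m(cw)$. Since $I(v)\ge m(cw)$, this proves (\ref{b2}).
\end{proof}

\section{General remarks on the remaining proofs}\label{general}

Let $u\in\P$. For $r>0$ the function $u(r\,\cdot)$ belongs to $\P$, with $m,I$ replaced by $m(r\,\cdot),I(r\,\cdot)$. We may therefore choose the unit of length freely.

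Adding a measure of mass $\lambda$ to $\mu$ changes $u$ by at most $\lambda T$ on $[0,T]$. Indeed a point of $[0,T]$ can only be hit by time $T$, and an added jump occurs by then with probability at most $\lambda T$. In proving upper bounds we may thus assume $\mu\{\infty\}>0$. Then $I$ increases continuously from $1$ to $\infty$.

In that case, let $w\downarrow0$ in (\ref{b2}) with $v$ fixed. Since $m\ge1$ and $\eta_w*U\to u$ on $(0,\infty)$, we obtain
\begin{equation}\label{split}
\Var_{[0,\infty)}(u-\eta_v*U)\le CI(v)\qquad(v>0).
\end{equation}

Lower bounds will come from the following lemma. Write $p_k(x)=e^{-x}x^k/k!$ for $x\ge0$ and $p_k(x)=0$ for $x<0$. By Stirling's formula, $p_k(k)\sim(2\pi k)^{-1/2}$ and $p_k(k)\ge1/(3\sqrt k)$ for $k\ge1$.

\begin{lemma}\label{example}
Let $\mu^0$ be a finite measure with compact support in $(0,\infty)$, possibly zero, and put $D=1+\int y\,\mu^0(\d y)$. Fix $N$ and $\varepsilon>0$. For all small $\lambda$, and then all large $a$, the density $u\in\P$ with L\'evy measure $\mu^0+\lambda\delta_a$ admits points $x_1<x_1'<x_2<\dots<x_N'<x_{N+1}$ such that
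\[
u(x_k)\le\varepsilon,\qquad u(x_k')\ge p_k(k)/D-\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $L_x$ be the first passage time of $S^0$ over $x$, and put
\[
b_k(x)=E[p_k(\lambda L_x);\,S^0\text{ hits }x].
\]
Counting the added jumps gives $u(x)=\sum_{k\le x/a}b_k(x-ka)$. As $x\to\infty$, we have $L_x/x\to1/D$ almost surely and $P(S^0\text{ hits }x)\to1/D$. Hence $b_k(Dk/\lambda)\to p_k(k)/D$ as $\lambda\downarrow0$. For fixed $\lambda$ we have $b_k(\infty)=0$, and $b_k(0)=0$ when $k\ge1$. Take $x_k=ka$ and $x_k'=ka+Dk/\lambda$.
\end{proof}

\section{Proof of Theorem \ref{I}}

By (\ref{split}) and (\ref{b3}), a sum of $n$ increments of $u$ is at most $CI(v)+Cn/I(v)$. Choosing $I(v)=2\sqrt n$ shows that $K_n\le C\sqrt n$. Lemma \ref{example} with $\mu^0=0$ gives
\begin{equation}\label{lower}
K_n\ge2\sum_{k=1}^{\lfloor n/2\rfloor}p_k(k)\sim2\sqrt{n/\pi}.
\end{equation}

It remains to prove the matching upper bound. We shall see that only frequencies of one order matter. At those frequencies the $k$th term of (\ref{series}) is a Gaussian bump of variance at least $k$, and the $n$ intervals have to be shared among the bumps.

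For each $n$ take a density $u$ with $\mu\{\infty\}>0$, non-overlapping intervals and signs $e_i=\pm1$. Write
\[
\Delta(f)=\sum_{i=1}^ne_i(f(t_i)-f(s_i)),\qquad g=\sum_{i=1}^ne_i\mathbf 1_{(s_i,t_i]},\qquad g(\infty)=0 .
\]
Thus $|g|\le1$, and $\Delta(f)=\int gf'$ for smooth $f$. Also $\d g=g^+-g^-$, where $g^\pm$ are positive measures of mass $n$. Fix $\varepsilon\in(0,1)$. It suffices to show that every sequence $n\to\infty$ has a subsequence along which
\begin{equation}\label{goal}
\limsup\Delta(u)/\sqrt n\le2/\sqrt\pi+C\varepsilon .
\end{equation}
We pass to subsequences without further comment.

\medskip\noindent\emph{Step 1: reduction to one range of frequencies.}
Choose $w$ with $I(w)=\varepsilon\sqrt n$. By (\ref{split}), $|\Delta(u-\eta_w*U)|\le C\varepsilon\sqrt n$. Next, for any sequence of scales $v$,
\begin{equation}\label{low}
I(v)\ge\sqrt n/\varepsilon\ \text{ or }\ m(cv)\to\infty\quad\Longrightarrow\quad|\Delta(\eta_v*U)|\le C\varepsilon\sqrt n+o(\sqrt n).
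\end{equation}
To see this, let $v_1=2^iv$ with $i\ge0$ least such that $I(v_1)\ge\sqrt n/\varepsilon$. Then (\ref{b3}) bounds $|\Delta(\eta_{v_1}*U)|$ by $C\varepsilon\sqrt n$. If $i\ge1$, then $I(v_1)\le2\sqrt n/\varepsilon$, and (\ref{b2}) shows that the variation of $(\eta_v-\eta_{v_1})*U$ is $o(\sqrt n)$.

If $m(cw)\to\infty$, then (\ref{low}) with $v=w$ proves (\ref{goal}). So assume that $m(cw)\le R$ for a fixed $R$. Put $a=wn^{-1/4}$ and $\lambda=\overline\mu(a)$. Since $\mu(a,cw]\le R/a$,
\[
I(w)-R\le\lambda w\le I(w)/c+Rn^{1/4}.
\]
Choose the unit of length so that $\lambda=1$. We may then assume that
\[
w/\sqrt n\to\omega\in[\varepsilon,\varepsilon/c],\qquad a\sim\omega n^{1/4},\qquad m(a)\to D\in[1,R].
\]
Let $\mu^0$ and $F$ be the restrictions of $\mu$ to $(0,a]$ and $(a,\infty]$. Note that $F(a,cw]\to0$.

Fix $j$ with $2^j\ge4/(c\varepsilon^2)$ and put $v=2^jw$. If $I(v)<\sqrt n/\varepsilon$, then $\overline\mu(cv)\le I(v)/(cv)\le1/2$ for large $n$, and so $m(cv)\ge a/2\to\infty$. Thus (\ref{low}) applies in either case. With $\rho=\eta_w-\eta_v$ we have proved that
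\begin{equation}\label{reduced}
\Delta(u)\le\Delta(\rho*U)+C\varepsilon\sqrt n+o(\sqrt n).
\end{equation}

\medskip\noindent\emph{Step 2: passage to the limit.}
Let $(Y_k)$ be a random walk with step law $F$, and let $T_k$ be a sum of $k+1$ standard exponential variables. Take these independent of each other and of $S^0$. By (\ref{series}),
\begin{equation}\label{terms}
\Delta(\rho*U)=\sum_{k\ge0}E\int\rho'(x)\,g(x+S^0_{T_k}+Y_k)\,\d x .
\end{equation}
The $k$th term has modulus at most $\|\rho'*\kappa^{*(k+1)}\|$. Lemma \ref{B}, with $\mathcal K=\{2^{-j}\le|\xi|\le2\}$, applies for large $n$ and gives $\|J\|=O(\sqrt n)$. As $\|\rho'\|=O(n^{-1/2})$, (\ref{decay}) shows that the terms with $k\ge Mn$ contribute $O(\sqrt{n/M})$. The implied constant may depend on $\varepsilon$, but not on $M\ge1$.

The variable $S^0_1$ has mean $m(a)$ and variance at most $aR$. Uniformly in $k<Mn$, therefore,
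\[
E\big|S^0_{T_k}-S^0_k-m(a)(T_k-k)\big|^2\le aR\,E|T_k-k|=o(n).
\]
Since $\|\rho''\|=O(1/n)$, replacing $S^0_{T_k}$ by $S^0_k+m(a)(T_k-k)$ in these terms changes their sum by $o(\sqrt n)$. Put
\[
Z_k=S^0_k+Y_k,\qquad G_n(s,z)=E\,g\big(\sqrt n\,z+Z_{\lfloor ns\rfloor}\big).
\]
We may assume that $G_n\to G$ weak-$*$ in $L^\infty((0,\infty)\times\mathbb R)$, where $|G|\le1$. Let $\gamma_s$ be the centred normal density of variance $sD^2$, and let $\tilde\rho=\eta_\omega-\eta_{2^j\omega}$. Substitute $x=\sqrt n\,z$ in (\ref{terms}) and apply the central limit theorem to $T_k$, which is independent of $Z_k$. This gives
\begin{equation}\label{limit}
\limsup\frac{\Delta(\rho*U)}{\sqrt n}\le\int_0^M\!\!\int(\tilde\rho*\gamma_s)'(z)\,G(s,z)\,\d z\,\d s+O(M^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 3: sharing the intervals.}
Let
\[
d^\pm(s)=\operatorname*{ess\,sup}_{z<z'}\ \pm\big(G(s,z')-G(s,z)\big)\in[0,2]
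\]
be the largest rise and the largest fall of $G(s,\cdot)$. We claim that
\begin{equation}\label{budget}
\int_0^\infty d^\pm(s)\,\d s\le1 .
\end{equation}
We may assume that the law of $Y_1/\sqrt n$ converges weakly on $[0,\infty]$. Let $y_0$ be the least point of the support of the limit. Since $F(a,cw]\to0$, we have $0<y_0\le\infty$.

For an open interval $A$, let $V^\pm_A(f)$ denote the masses on $A$ of the positive and negative parts of the distributional derivative of $f$. Suppose that $A$ has length $y<y_0$. The intervals $Z_k+\sqrt nA$, taken over those $k$ for which $Z_k<\infty$ and the next $F$-step is at least $y\sqrt n$, are disjoint. That step is independent of $Z_k$. Hence
\[
F[y\sqrt n,\infty]\sum_{k\ge0}E\big[g^\pm(Z_k+\sqrt nA);Z_k<\infty\big]\le n .
\]
The first factor tends to $1$, so $\limsup\int_0^\infty V_A^\pm(G_n(s,\cdot))\d s\le1$. This integral is the supremum of $\mp\iint G_n\,\partial_zf$ over $f\in C_c^\infty((0,\infty)\times A)$ with $0\le f\le1$. It is therefore weak-$*$ lower semicontinuous. Using also monotone convergence, we get
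\begin{equation}\label{window}
\int_0^\infty V^\pm_A(G(s,\cdot))\,\d s\le1\qquad\text{whenever }|A|\le y_0 .
\end{equation}
If $y_0=\infty$, take $A=\mathbb R$ to obtain (\ref{budget}).

Suppose that $y_0<\infty$. We show that $G$ has period $y_0$ in $z$. Given $\vartheta>0$, there is a fixed $\alpha\in(0,1)$ such that $F=\alpha F_1+(1-\alpha)F_2$ for large $n$, where $F_1,F_2$ are probability measures and $F_1$ is carried by $\{y:|y/\sqrt n-y_0|<\vartheta\}$. Expanding in powers of $F_1$ and $F_2$ bounds $\|F^{*(k+1)}-F^{*k}*F_1\|$ by the total variation norm of the difference of the laws of $\mathrm{Bin}(k+1,\alpha)$ and $1+\mathrm{Bin}(k,\alpha)$. This tends to $0$ as $k\to\infty$. Thus, uniformly for $s$ bounded away from $0$,
\[
G_n(s+1/n,z)=E\,G_n\big(s,z+(Y'+S^0_1)/\sqrt n\big)+o(1),
\]
where $Y'$ has law $F_1$ and is independent of $S^0_1$. Integrate against a smooth function of compact support. Let $n\to\infty$, using $ES^0_1\le R$, and then let $\vartheta\downarrow0$. This proves the periodicity.

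For a periodic function of locally bounded variation, the largest rise and fall are at most $V^\pm_{(z_0,z_0+y_0)}$, for all but countably many $z_0$. Averaging (\ref{window}) over $z_0\in(0,y_0)$ now proves (\ref{budget}).

\medskip\noindent\emph{Step 4: conclusion.}
In (\ref{limit}) write
\[
\tilde\rho*\gamma_s=\gamma_s+(\eta_\omega*\gamma_s-\gamma_s)-\eta_{2^j\omega}*\gamma_s .
\]
Because $\eta$ is even with integral $1$, the derivative of the middle term has norm at most $C\min(s^{-1/2},\omega^2s^{-3/2})$. Its contribution is thus at most $C\omega\le C\varepsilon$. The derivative of the last term has integral zero and norm at most $\|\eta'\|/(2^j\omega)\le C\varepsilon$. Its contribution is at most $C\varepsilon\int(d^++d^-)\le C\varepsilon$.

Finally, $\gamma_s'$ has mass $\gamma_s(0)$ on the negative half-line and mass $-\gamma_s(0)$ on the positive half-line. Since $D\ge1$,
\[
\int\gamma_s'(z)G(s,z)\d z\le\gamma_s(0)\,d^-(s)\le\frac{d^-(s)}{\sqrt{2\pi s}} .
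\]
As $d^-\le2$ and $\int d^-\le1$, the integral of the right side over $s$ is at most
\[
\int_0^{1/2}\frac{2\,\d s}{\sqrt{2\pi s}}=\frac2{\sqrt\pi}.
\]
Letting $M\to\infty$ and using (\ref{reduced}) proves (\ref{goal}).\qed

\section{Proof of Theorems \ref{II}, \ref{III} and \ref{IV}}

\begin{proof}[Proof of Theorem \ref{II}]
For any $b>0$, the series $\sum_k\Theta(1\wedge b/\sqrt k)$ converges if and only if the integral does. By Theorem \ref{I}, the $k$th largest increment in a non-overlapping family is at most $K_k/k\le C/\sqrt k$. This proves sufficiency and the uniform bound.

Suppose that the integral diverges. We build $\mu=\sum_j\lambda_j\delta_{a_j}$ inductively. At stage $j$ let $D_j=1+\sum_{i<j}\lambda_ia_i$, and choose $N_j$ with
\[
\sum_{k\le N_j}\Theta\big(1/(6D_j\sqrt k)\big)\ge j .
\]
Choose $\lambda_j\le2^{-j}$ and $a_j$ by Lemma \ref{example}, with $N=N_j$ and $\varepsilon=\varepsilon_j=1/(24D_j\sqrt{N_j})$. By Section \ref{general}, we can take all later $\lambda_i$ so small that together they change the values at the points of stage $j$ by at most $\varepsilon_j$. The final density then has, for every $k\le N_j$, a rise of size at least
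\[
\frac1{3D_j\sqrt k}-4\varepsilon_j\ge\frac1{6D_j\sqrt k},
\]
on non-overlapping intervals. Its $\Theta$-variation is at least $j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
By (\ref{b3}), the variation of $\eta_T*U$ on $[0,T]$ is at most $C$. Adding (\ref{split}) gives the first inequality, and (\ref{mass}) gives the second.

For sharpness take $\mu=\delta_a$, so that $I(\infty)=1+a$. Extend $u$ by zero to the negative half-line. Its derivative is a finite measure with a unit atom at $0$ and Fourier transform $i\xi/\phi(i\xi)$. At $\xi=2\pi/(1+a)$ we have $|\phi(i\xi)|=|i\xi+1-e^{i\xi}|\le\xi^2/2$. Hence $1+\Var_{[0,\infty)}u\ge I(\infty)/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
By continuity we may suppose that $(f_k)$ is defective. Take $\delta=0$ and $\mu=\sum f_k\delta_k$, with the defect placed at $\infty$. Then $U=\sum u_k\delta_k$. Fix a real even Schwartz function $\varrho$ whose transform equals $1$ on $[-\pi/2,\pi/2]$, vanishes outside $[-3\pi/2,3\pi/2]$, and satisfies $\sum_l\widehat\varrho(\cdot+2\pi l)=1$. Then $\varrho(0)=1$ and $\varrho$ vanishes at the other integers, so $u_k=(\varrho*U)(k)$.

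Put $w=2/c$, so that $m(cw)\ge f_1$. The transform of $\varrho-\eta_w$ is supported in $1/w\le|\xi|\le3\pi/2$. On this set $1/(1-e^{-i\xi})$ agrees with the transform of a fixed Schwartz function. Apply Lemma \ref{A} with $\mu^0=f_1\delta_1$, $\lambda=1-f_1$ and $\|J\|\le C/f_1$. It gives $\|(\varrho-\eta_w)'*U\|\le C/f_1^2$.

Combining this with (\ref{b2}) and (\ref{b3}), and noting that $I(v)\ge1$, we bound the sum of $n$ increments by
\[
CI(v)/f_1^2+Cn/I(v),\qquad v=2^Nw,\ N\ge1 .
\]
If $f_1\sqrt n\ge1$, take the least such $v$ with $I(v)\ge f_1\sqrt n$. Then $I(v)\le Cf_1\sqrt n$, and the result follows. Otherwise the trivial bound $n\le\sqrt n/f_1$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Markov}]
The first entrance decomposition (Chung (1967)) expresses $P_{jk}$ as a mixture, with total weight at most $1$, of the functions $t\mapsto P_{kk}(t-r)\mathbf 1_{\{t\ge r\}}$, $r\ge0$. For each $r$ at most one interval satisfies $s_i<r\le t_i$, and it contributes at most $1$. The upper bounds now follow from Theorems \ref{I} and \ref{IV}.

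For optimality, consider a cycle with one state of rate $1$ and $l$ states of rate $l/a$. The diagonal entry at the first state is $\sum_kE\,p_k(t-Y_k)$, where $Y$ is a random walk whose steps are gamma variables of shape $l$ and mean $a$. As $l\to\infty$ this tends to $\sum_kp_k(t-ka)$, the density with $\mu=\delta_a$. Up to dilation, these are the densities used in (\ref{lower}).
\end{proof}

\section{Proof of Theorem \ref{V}}

Fix $0<x\le y$ and put $r=W'(x)/W(x)$. If $r=0$, then $W'(y)=0$. So let $r>0$ and $\ell=1/r$. Concavity of $\log W$ gives
\begin{equation}\label{tangent}
W(z)\le W(x)e^{r(z-x)}\qquad(z\ge0).
\end{equation}
If $y\le x+\ell$, then $W'(y)\le rW(y)\le erW(x)=eW'(x)$.

Suppose that $y>x+\ell$, and put $Q=\int_{[0,\ell]}e^{-rv}\nu(\d v)$. By (\ref{ren}),
\begin{equation}\label{intren}
\int_{[0,z]}W(z-v)\nu(\d v)=z\qquad(z>0).
\end{equation}
Taking $z=\ell$ and using (\ref{tangent}), we obtain $\ell\le eW(x)Q$. That is, $1/Q\le eW'(x)$.

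On the other hand, for $0\le v\le\ell$ the monotonicity of $W'/W$ gives
\[
W'(y-v)\ge\frac{W'(y)}{W(y)}W(y-v)\ge W'(y)e^{-rv}.
\]
Take right difference quotients in (\ref{intren}) at $z=y$, discard the non-negative contribution of $v>\ell$, and apply Fatou's lemma. This yields
\[
1\ge\int_{[0,\ell]}W'(y-v)\nu(\d v)\ge W'(y)\,Q .
\]
Hence $W'(y)\le1/Q\le eW'(x)$.

If $X_t=t-N_t$ for a standard Poisson process $N$, then $\psi'(0+)=0$ and $W(x)=e^x$ on $[0,1]$. So $e$ cannot be lowered.\qed

\begin{proof}[Proof of Corollary \ref{ladder}]
By Vigon (2002), the tail of the L\'evy measure of the ascending ladder heights is a constant multiple of
\[
x\mapsto\int_{[0,\infty)}\Pi(x+y,\infty)\,U_-(\d y),
\]
where $\Pi$ is the L\'evy measure of the process and $U_-$ is the renewal measure of the descending ladder heights. Under our assumption this function is convex. By the correspondence recalled in Section 1, $V$ is the scale function of a spectrally negative process with non-negative mean. Now apply Theorem \ref{V}.
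\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Behme, A., Oechsler, D. and Schilling, R.L. (2023). On $q$-scale functions of spectrally negative L\'evy processes. \emph{Adv. Appl. Probab.} 55. arXiv:2109.09359.
\item Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.
\item Blackwell, D. and Freedman, D. (1968). On the local behavior of Markov transition probabilities. \emph{Ann. Math. Statist.} 39.
\item Bogdan, K., Grzywny, T. and Ryznar, M. (2015). Barriers, exit time and survival probability for unimodal L\'evy processes. \emph{Probab. Theory Related Fields} 162.
\item Bourgain, J. (1989). Pointwise ergodic theorems for arithmetic sets. \emph{Publ. Math. IH\'ES} 69.
\item Chan, T., Kyprianou, A.E. and Savov, M. (2009). Smoothness of scale functions for spectrally negative L\'evy processes. arXiv:0903.1467.
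\item Chung, K.L. (1967). \emph{Markov Chains with Stationary Transition Probabilities}, 2nd edition. Springer.
\item Davidson, R. (1968). Arithmetic and other properties of certain Delphic semigroups II. \emph{Z. Wahrsch. verw. Gebiete} 10.
\item D\"oring, L. and Savov, M. (2011). (Non)differentiability and asymptotics for potential densities of subordinators. \emph{Electron. J. Probab.} 16.
\item Erd\H os, P., Feller, W. and Pollard, H. (1949). A property of power series with positive coefficients. \emph{Bull. Amer. Math. Soc.} 55.
\item Griffeath, D. (1973). The maximal oscillation problem for regenerative phenomena. \emph{Ann. Probab.} 1, 405--416.
\item Hubalek, F. and Kyprianou, A.E. (2010). Old and new examples of scale functions for spectrally negative L\'evy processes. \emph{Progr. Probab.} 63, 119--145.
\item Joshi, V.M. (1975). A new bound for standard $p$-functions. \emph{Ann. Probab.} 3, 346--352.
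\item Kesten, H. (1969). Hitting probabilities of single points for processes with stationary independent increments. \emph{Mem. Amer. Math. Soc.} 93.
\item Kingman, J.F.C. (1972). \emph{Regenerative Phenomena}. Wiley.
\item Kingman, J.F.C. (2006). Progress and problems in the theory of regenerative phenomena. \emph{Bull. London Math. Soc.} 38.
\item Kuznetsov, A., Kyprianou, A.E. and Rivero, V. (2012). The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}. Springer.
\item Le Merdy, C. and Xu, Q. (2012). Strong $q$-variation inequalities for analytic semigroups. \emph{Ann. Inst. Fourier} 62.
\item L\'epingle, D. (1976). La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. verw. Gebiete} 36.
\item Orey, S. (1968). On continuity properties of infinitely divisible distribution functions. \emph{Ann. Math. Statist.} 39.
\item Pisier, G. and Xu, Q. (1988). The strong $p$-variation of martingales and orthogonal series. \emph{Probab. Theory Related Fields} 77.
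\item Shea, D.F. and Wainger, S. (1975). Variants of the Wiener--L\'evy theorem, with applications to stability problems for some Volterra integral equations. \emph{Amer. J. Math.} 97.
\item Vigon, V. (2002). Votre L\'evy rampe-t-il? \emph{J. London Math. Soc.} 65.
\end{list}

\end{document}
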